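\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\apmd}{\operatorname{ap\,md}}
\newcommand{\jac}{{\mathbf J}}

\begin{document}

\title[Euclidean isoperimetry and Holmes--Thompson area]{The Euclidean isoperimetric inequality for the Holmes--Thompson area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lytchak and Wenger characterized ${\rm CAT}(0)$ spaces by the Euclidean isoperimetric inequality for the Hausdorff area. They suggested that the same inequality for the Holmes--Thompson area, which holds in every normed plane, might be related to a more general kind of convexity. We show that for Finsler manifolds it is not. In dimension at least three the inequality is equivalent to the ${\rm CAT}(0)$ condition, by a rigidity theorem valid in all complete length spaces. In dimension two it fails on every smooth sphere, even for short curves, but it allows conjugate points and does not imply the existence of a continuous geodesic bicombing.
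\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

Lytchak and Wenger \cite{LW18} proved that a proper geodesic space is ${\rm CAT}(0)$ exactly when its closed curves of length $\ell$ can be filled by discs of Hausdorff area at most $\ell^2/4\pi$. Stadler and Wenger \cite{SW} removed the assumption of properness. These theorems are among the principal applications of the theory of minimal discs in metric spaces developed in \cite{LW17}, \cite{FW20} and related papers.

In a metric space there is more than one reasonable way to measure area. For the Hausdorff area, the Gromov mass$^*$ and the inscribed Riemannian area, every non-Euclidean normed plane violates the Euclidean isoperimetric inequality, and the proof in \cite{LW18} starts from this fact. The Holmes--Thompson area, which on a Finsler surface is the normalized symplectic volume of the unit codisc bundle, behaves differently. Write $\Fill(\gamma)$ for the infimum of the Holmes--Thompson areas of Sobolev discs with boundary $\gamma$. Then the condition
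\begin{equation}\label{eq:E}
 \Fill(\gamma)\leq \frac{1}{4\pi}\,\ell(\gamma)^2\qquad\text{for every closed Lipschitz curve $\gamma$}
\end{equation}
holds, and is sharp, in \emph{every} normed plane. It is thus a candidate for a notion of non-positive curvature which admits Finsler spaces. Lytchak and Wenger remark in \cite{LW18} that it ``might be related to other forms of convexity beyond ${\rm CAT}(0)$''.

Here we settle this question for Finsler manifolds and obtain a restriction on all complete length spaces satisfying \eqref{eq:E}. The behaviour of normed planes turns out to be peculiar to dimension two. In higher dimensions \eqref{eq:E} yields no manifolds beyond the ${\rm CAT}(0)$ ones, and in dimension two it does not yield convexity.

\subsection{Main results}

In what follows $X$ is a complete length space. Finsler manifolds are connected, reversible and, unless stated otherwise, without boundary. The remaining terminology is explained in Section~\ref{sec:prelim}.

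A normed space $V$ is \emph{finitely representable} in $X$ if for every finite set $S\subset V$ and every $\varepsilon>0$ there are a map $\iota\colon S\to X$ and a factor $t>0$ such that
$$\bigl|\,t\cdot d(\iota(v),\iota(w))-\|v-w\|\,\bigr|\leq\varepsilon\qquad\text{for all $v,w\in S$.}$$
This applies to every normed space which embeds isometrically in a blow-up or in an asymptotic cone of $X$.

\begin{thm}\label{thm:normed}
If $X$ satisfies \eqref{eq:E} then every normed space of dimension at least three which is finitely representable in $X$ is an inner product space.
\end{thm}

Neither smoothness nor strict convexity of the norm is assumed. In each non-Euclidean normed $3$--space we exhibit a curve which violates \eqref{eq:E} even when it may be filled in an arbitrary larger metric space. Together with \cite{LW18} and \cite{SW} this gives the following characterization.

\begin{thm}\label{thm:cat}
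Suppose that $X$ is one of the following:
\begin{enumerate}
\item a manifold of dimension at least three with a continuous Finsler metric;
\item a Banach space of dimension at least three;
\item the $\ell^2$--product of two length spaces, neither of which is a point.
\end{enumerate}
Then $X$ satisfies \eqref{eq:E} if and only if it is ${\rm CAT}(0)$.
\end{thm}

The isoperimetric constants of Banach spaces were studied by Creutz \cite{Cre20}, who showed that they never exceed $1/2\pi$. By (2), the Banach spaces satisfying \eqref{eq:E} are exactly the normed planes and the Hilbert spaces.

We turn to surfaces. On a Riemannian sphere the Gauss--Bonnet theorem provides a point of positive curvature, near which \eqref{eq:E} fails. The sharp quantitative form of this conclusion survives for Finsler metrics.

\begin{thm}\label{thm:sphere}
Let $S^2$ carry a smooth Finsler metric of Holmes--Thompson area $4\pi$. Then there are smooth discs in $S^2$ of arbitrarily small area $A$ and boundary length $L$ such that
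$$A\geq\frac{L^2}{4\pi}+\frac{L^4}{64\pi^3}-C L^6,$$
where $C$ depends only on the metric.
\end{thm}

The round sphere shows that the coefficient of $L^4$ is optimal. Theorems~\ref{thm:cat} and~\ref{thm:sphere} imply a statement of Cartan--Hadamard type.

\begin{cor}\label{cor:CH}
A complete smooth Finsler $n$--manifold which satisfies \eqref{eq:E} is diffeomorphic to $\R^n$.
\end{cor}

For $n=2$ the corollary cannot be explained by the behaviour of geodesics.

\begin{thm}\label{thm:example}
There is a complete smooth Finsler metric on $\R^2$ which satisfies \eqref{eq:E}, has conjugate points, and admits no choice of shortest paths depending continuously on their endpoints. It can be taken biLipschitz to the hyperbolic plane with a constant arbitrarily close to $1$.
\end{thm}

In particular, this plane is not convex in the sense of Busemann and has no convex or conical geodesic bicombing.

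Our results stop short of a description of all metric spaces satisfying \eqref{eq:E}. We do not prove that these are contractible, and we do not treat fillings of higher genus.

The filling estimate behind Theorem~\ref{thm:normed} uses the cyclic order of the differentials of distance functions. This idea is due to Burago and Ivanov \cite{BI02}, \cite{Iva11}. We combine it with a double count of crossings, in the spirit of \cite{CD04} and \cite{Cos20}, and with Kakutani's characterization of Euclidean spaces. The proof of Theorem~\ref{thm:sphere} adapts the treatment of strong magnetic fields on Riemannian surfaces by Benedetti and Kang \cite{BK22}. The calibration used for Theorem~\ref{thm:example} is a variant of E.~Schmidt's classical proof of the isoperimetric inequality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

The open unit disc in $\R^2$ is $D$ and its boundary is $S^1$, which we parametrize by the angle. For $v\in\R^2$ we let $v^\perp$ be its rotation by $+\pi/2$. Covectors on $\R^2$ are identified with vectors by the scalar product. We use $|\cdot|$ both for the Euclidean norm and for Lebesgue measure, and $\ell(\gamma)$ for the length of a curve.

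A continuous Finsler metric is a continuous field of norms on the tangent spaces. It is called smooth if it is smooth away from the zero section and its unit spheres have positive definite second fundamental form.

\subsection{The Holmes--Thompson jacobian}

The dual unit ball and the jacobian of a semi-norm $s$ on $\R^2$ are
$$K_s=\{\xi\in\R^2: \xi\cdot v\leq s(v)\text{ for all }v\},\qquad \jac(s)=\frac{|K_s|}{\pi}.$$
The function $\jac$ is monotone, homogeneous of degree two and locally Lipschitz. For an orthonormal basis $e_1,e_2$ we have
\begin{equation}\label{eq:box}
 \jac(s)\leq \frac4\pi\, s(e_1)s(e_2).
\end{equation}
The Hausdorff jacobian of $s$ lies between $\jac(s)$ and $\frac{\pi^2}{8}\jac(s)$. The two jacobians agree if $s^2$ is a quadratic form, which includes all degenerate $s$. See \cite{APT04} for these facts.

Let $s$ be a norm and let $p\colon S^1\to\partial K_s$ be a counterclockwise Lipschitz parametrization. Then
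\begin{equation}\label{eq:planar}
 s(v)=\frac14\int_0^{2\pi}|p'(\theta)\cdot v|\,d\theta\qquad\text{and}\qquad \int_0^{2\pi}s\bigl(p'(\theta)^\perp\bigr)\,d\theta=2|K_s|.
\end{equation}
The first identity holds because $p\cdot v$ runs once from $-s(v)$ to $s(v)$ and once back. The second holds because $s((p')^\perp)=\det(p,p')$.

We define a measure $\mu$ on affine lines by giving the lines $\{x: p'(\theta)\cdot x=\tau\}$ the density $\frac14\,d\theta\,d\tau$. The first identity then becomes the Crofton formula
\begin{equation}\label{eq:crofton}
 s(x-y)=\mu\{\text{lines separating $x$ from $y$}\}.
\end{equation}

\subsection{Sobolev discs}\label{sec:sobolev}

We follow \cite{LW17} for the space $W^{1,2}(D,X)$, for traces and for the approximate metric derivative $\apmd u_z$. The Holmes--Thompson area of $u\in W^{1,2}(D,X)$ is
$$\Area(u)=\int_D\jac(\apmd u_z)\,dz,$$
and the area of a Finsler surface is defined by the same formula in charts. For a Lipschitz curve $\gamma\colon S^1\to X$, the number $\Fill(\gamma)$ is the infimum of $\Area(u)$ over all $u$ with trace $\gamma$.

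By \cite[Proposition 4.3]{LW17}, almost all of $D$ is covered by compact sets on which $u$ is Lipschitz and uniformly metrically differentiable. Consequently, for almost every $z$ at which $\apmd u_z$ is a norm, the plane $(\R^2,\apmd u_z)$ is finitely representable in $X$ with arbitrarily large factors $t$.

\subsection{Three results from the literature}

\begin{thm}[\cite{LW18}, \cite{SW}]\label{thm:LW}
A complete length space is ${\rm CAT}(0)$ if and only if it satisfies \eqref{eq:E} with the Hausdorff area in place of the Holmes--Thompson area.
\end{thm}

\begin{thm}[\cite{Kak39}]\label{thm:kakutani}
A real normed space of dimension three is Euclidean if each of its two-dimensional subspaces is the range of a linear projection of norm one.
\end{thm}

The volume of a contact form $\alpha$ on a closed $3$--manifold is ${\rm vol}(\alpha)=|\int\alpha\wedge d\alpha|$. The form is \emph{Zoll} if all its Reeb orbits are closed and have the same minimal period. The next theorem was proved in \cite{ABHS18} for $S^3$ and in \cite{BK21} in general.

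\begin{thm}\label{thm:BK}
Let $\alpha_0$ be a Zoll contact form with period $T_0$ on a closed connected $3$--manifold. Every contact form $\alpha$ sufficiently $C^3$--close to $\alpha_0$ has a closed Reeb orbit whose period $T$ satisfies
$$\frac{T^2}{{\rm vol}(\alpha)}\leq\frac{T_0^2}{{\rm vol}(\alpha_0)}.$$
\end{thm}

\section{A lower bound for the filling area}

Fix a norm $\|\cdot\|$ on $\R^2$, its measure $\mu$ from \eqref{eq:crofton}, and a convex body $\Omega\subset\R^2$. Suppose that $c$ is a homeomorphism from a circle onto $\partial\Omega$. A line through the interior of $\Omega$ meets $\partial\Omega$ in two points, which we write as $c(\alpha)$ and $c(\beta)$. Integrals with respect to $\mu$ are taken over the set of these lines, which has finite measure.

The estimate we need is a substitute for Santal\'o's formula in which the Liouville measure is that of the normed plane and the distances are those of $X$.

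\begin{prop}\label{prop:fill}
Let $c\colon S^1\to\partial\Omega$ be a homeomorphism with $\|c(a)-c(b)\|\leq M|a-b|$ and let $0<\eta\leq M$. If a Lipschitz curve $\gamma\colon S^1\to X$ satisfies
$$d(\gamma(a),\gamma(b))\geq\|c(a)-c(b)\|-\eta\qquad\text{for all $a,b\in S^1$}$$
then
$$\Fill(\gamma)\geq\frac2\pi\int d(\gamma(\alpha),\gamma(\beta))\,d\mu-\eta\bigl(12M+2\ell(\gamma)\bigr).$$
\end{prop}

We begin with a smooth Finsler metric $\varphi$ on a closed round disc $B\subset\R^2$ and write $d_\varphi$ for its length metric.

\begin{lem}\label{lem:cyclic}
Let $z_1,\dots,z_m\in\partial B$ be in cyclic order and put $f_i=d_\varphi(z_i,\cdot)$ and $g_i=f_{i+1}-f_i$, with indices modulo $m$. Then
$$\sum_{i=1}^m\int_B\varphi(x,\nabla g_i^\perp)\,dx\leq2\pi\Area(B,\varphi).$$
\end{lem}

\begin{proof}
Fix an interior point $x$ at which all $f_i$ are differentiable, and put $s=\varphi(x,\cdot)$. For a unit vector $v$ let $\xi(v)$ be the element of $\partial K_s$ with $\xi(v)\cdot v=1$. The map $\xi$ is a homeomorphism from the unit circle of $s$ onto $\partial K_s$.

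Let $\sigma_i$ be a unit speed shortest path from $x$ to $z_i$, with initial velocity $v_i$. The $1$--Lipschitz function $f_i$ decreases at unit rate along $\sigma_i$, so $\xi_i:=-\nabla f_i(x)$ equals $\xi(v_i)$. Hence all shortest paths from $x$ to $z_i$ have the same initial velocity. It follows that $\sigma_i$ and $\sigma_j$ meet only in $x$ if $v_i\neq v_j$, since otherwise we could exchange their initial parts.

Let $w\in\R^2$ and $t\in\R$. We claim that there are no indices $i,j,k,l$ in cyclic order such that $\xi_i\cdot w$ and $\xi_k\cdot w$ are larger than $t$ while $\xi_j\cdot w$ and $\xi_l\cdot w$ are smaller than $t$. Suppose there are. The sets $I_\pm=\{v:\pm(\xi(v)\cdot w-t)>0\}$ are disjoint arcs. For small $\rho>0$, the union of $\exp_x(\rho I_+)$ with the parts of $\sigma_i$ and $\sigma_k$ after time $\rho$ contains a path from $z_i$ to $z_k$. In the same way $I_-$, $\sigma_j$ and $\sigma_l$ give a path from $z_j$ to $z_l$. These two paths are disjoint, which is impossible in a disc.

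By the claim, the cyclic sequence $(\xi_i\cdot w)$ crosses almost every level at most twice. Its values lie in $[-s(w),s(w)]$, and therefore $\sum_i|\nabla g_i(x)\cdot w|\leq4s(w)$. Using both identities in \eqref{eq:planar} we obtain
$$\sum_i s(\nabla g_i^\perp)=\frac14\int_0^{2\pi}\sum_i|\nabla g_i\cdot (p')^\perp|\,d\theta\leq\int_0^{2\pi}s((p')^\perp)\,d\theta=2\pi\jac(s).$$
It remains to integrate over $x$.
\end{proof}

\begin{lem}\label{lem:santalo}
Let $c\colon\partial B\to\partial\Omega$ be a homeomorphism with $d_\varphi(a,b)\geq\|c(a)-c(b)\|$ for all $a,b\in\partial B$. Then
$$\Area(B,\varphi)\geq\frac2\pi\int d_\varphi(\alpha,\beta)\,d\mu.$$
\end{lem}

\begin{proof}
We first show that every Lipschitz function $g$ on $B$ satisfies
\begin{equation}\label{eq:levels}
 \int_B\varphi(x,\nabla g^\perp)\,dx\geq\int|g(\alpha)-g(\beta)|\,d\mu.
\end{equation}
Approximating uniformly and in $W^{1,1}$, we may suppose that $g$ is smooth. Let $t$ be a regular value of $g$ and of $g|_{\partial B}$. The set $\{g=t\}$ consists of closed curves and of arcs with endpoints $a_j,b_j\in\partial B$. Its $\varphi$--length is at least $\sum_j\|c(a_j)-c(b_j)\|$.

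Consider a line for which $t$ lies strictly between $g(\alpha)$ and $g(\beta)$. Each component of $\partial B\setminus\{\alpha,\beta\}$ then contains an odd number of endpoints, so the line separates $c(a_j)$ from $c(b_j)$ for some $j$. By \eqref{eq:crofton}, the length of $\{g=t\}$ is at least the measure of the set of such lines. Integration over $t$ and the coarea formula give \eqref{eq:levels}.

Now choose the points $z_i$ in Lemma~\ref{lem:cyclic} to be $\varepsilon$--dense in $(\partial B,d_\varphi)$. The sum $\sum_i|g_i(\alpha)-g_i(\beta)|$ is the total variation of the cyclic sequence $d_\varphi(z_i,\alpha)-d_\varphi(z_i,\beta)$. This sequence comes within $2\varepsilon$ of each of the values $\pm d_\varphi(\alpha,\beta)$, so the sum is at least $4d_\varphi(\alpha,\beta)-8\varepsilon$. Lemma~\ref{lem:cyclic} and \eqref{eq:levels} yield
$$2\pi\Area(B,\varphi)\geq\int\bigl(4d_\varphi(\alpha,\beta)-8\varepsilon\bigr)\,d\mu,$$
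and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fill}]
Let $u\in W^{1,2}(D,X)$ have trace $\gamma$ and let $0<\delta<\eta/3$. The distance functions to the points of a finite net in $\gamma(S^1)$ form a $1$--Lipschitz map $P\colon X\to(\R^N,\|\cdot\|_\infty)$ with
$$\|P\gamma(a)-P\gamma(b)\|_\infty\geq d(\gamma(a),\gamma(b))-\delta.$$
Extend $v=P\circ u$ to the plane by $v(z)=P\gamma(z/|z|)$ for $|z|\geq1$. Let $B$ be the closed disc of radius $r=1+\eta/M\leq2$. Mollification gives smooth maps $v_k$ which converge to $v$ in $W^{1,2}(B)$ and uniformly on $\partial B$.

Choose continuous functions $0\leq\psi_k\leq M$ which equal $M$ for $|z|\geq1$ and vanish for $|z|\leq1-1/k$. Then choose smooth Finsler metrics $\varphi_k$ on $B$ with
$$0\leq\varphi_k(z,h)-\|Dv_k(z)h\|_\infty-\psi_k(z)|h|\leq|h|/k.$$
The areas of these metrics converge to the integral over $B$ of the jacobian of the semi-norm $\|Dv(\cdot)\|_\infty+M\mathbf 1_{\{|z|>1\}}|\cdot|$. The contribution of $D$ is at most $\Area(u)$. On the remaining annulus we apply \eqref{eq:box} to the radial and angular directions. This gives
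\begin{equation}\label{eq:areas}
\begin{split}
 \lim_{k\to\infty}\Area(B,\varphi_k)&\leq\Area(u)+\frac{4M}{\pi}\bigl(\pi M(r^2-1)+(r-1)\ell(\gamma)\bigr)\\
 &\leq\Area(u)+\eta\bigl(12M+2\ell(\gamma)\bigr).
\end{split}
\end{equation}

For large $k$ and all $a,b\in S^1$ we have
\begin{equation}\label{eq:dist}
 d_{\varphi_k}(ra,rb)\geq\|v_k(ra)-v_k(rb)\|_\infty\geq d(\gamma(a),\gamma(b))-3\delta.
\end{equation}
A path from $ra$ to $rb$ which avoids $D$ has $\varphi_k$--length at least $M|a-b|$. A path which enters $D$ crosses the annulus twice, so its length is at least $d(\gamma(a),\gamma(b))-3\delta+2\eta$. In both cases the length is at least $\|c(a)-c(b)\|$. Thus Lemma~\ref{lem:santalo} applies to $\varphi_k$ and the homeomorphism $z\mapsto c(z/r)$. We combine it with \eqref{eq:areas} and \eqref{eq:dist} and let $\delta\to0$.
\end{proof}

\section{Rigidity in dimension at least three}

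The optimal isoperimetric curve of a normed plane is its rotated dual unit circle \cite{Bus47}. We lift this curve from a two-dimensional quotient of a normed space without changing its length. If the lift does not violate \eqref{eq:E}, then averaging its chords will produce a linear lift of norm one.

\begin{proof}[Proof of Theorem~\ref{thm:normed}]
By the parallelogram law it is enough to consider spaces of dimension three. Suppose that $V$ is three-dimensional, finitely representable in $X$ and not Euclidean. By Theorem~\ref{thm:kakutani} some plane $E\subset V^*$ is not the range of a projection of norm one. Put $W=E^*$ and let $q\colon V\to W$ be the natural quotient map. The adjoint of a linear right inverse $\Lambda$ of $q$ is a projection onto $E$. Hence
\begin{equation}\label{eq:nolift}
 \|\Lambda\|>1\qquad\text{whenever } q\circ\Lambda={\rm id}_W.
\end{equation}

Identify $W$ with $\R^2$ in such a way that its dual unit ball $K$ has $|K|=\pi$. Let $p\colon S^1\to\partial K$ be the radial parametrization and put $c=p^\perp$. The curve $c$ bounds a convex body $\Omega$ with $|\Omega|=\pi$, and $\ell(c)=2\pi$ in $W$ by \eqref{eq:planar}.

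For $w\in W$, the vectors in $q^{-1}(w)$ of norm $\|w\|$ form a non-empty compact convex set. Let $\sigma(w)$ be its smallest element with respect to an auxiliary Euclidean norm. The map $\sigma$ is Borel and odd. Choose $\gamma_0\in q^{-1}(c(0))$ and define
$$\gamma(\theta)=\gamma_0+\int_0^\theta\sigma(c'(t))\,dt.$$
Since $c'(t+\pi)=-c'(t)$, this is a closed Lipschitz curve in $V$. It satisfies $q\circ\gamma=c$ and $\ell(\gamma)=2\pi$.

Let $\nu$ be the Euclidean outer unit normal of $\Omega$ and define a linear map $\Lambda\colon W\to V$ by
$$\Lambda w=\frac1\pi\int_{\partial\Omega}(w\cdot\nu)\;\gamma\circ c^{-1}\,ds,$$
where $ds$ is Euclidean arc length. The divergence theorem shows that $q\circ\Lambda={\rm id}_W$.

For fixed $\theta$, the lines $\{p'(\theta)\cdot x=\tau\}$ are parallel to $c'(\theta)$. Label their intersections with $\partial\Omega$ so that $c(\beta)-c(\alpha)$ is a positive multiple of $c'(\theta)$. Along $\partial\Omega$ we have $|d\tau|=|c'(\theta)\cdot\nu|\,ds$, and therefore
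$$\int\bigl(\gamma(\beta)-\gamma(\alpha)\bigr)\,d\tau=\pi\,\Lambda c'(\theta).$$
The triangle inequality and the definition of $\mu$ now give
\begin{equation}\label{eq:average}
 \frac2\pi\int\|\gamma(\beta)-\gamma(\alpha)\|\,d\mu\geq\frac12\int_0^{2\pi}\|\Lambda c'(\theta)\|\,d\theta=\frac12\,\ell(\Lambda\circ c).
\end{equation}

We claim that $\ell(\Lambda\circ c)>2\pi$. Since $q$ has norm one, $\|\Lambda c'\|\geq\|c'\|$ almost everywhere. By \eqref{eq:nolift} there is a functional $f\in V^*$ of norm one such that $\xi=f\circ\Lambda$ lies outside $K$. The part of $\partial K$ whose tangent lines strictly separate $\xi$ from the interior of $K$ has positive length. When $p(\theta)$ belongs to this part,
$$\|\Lambda c'(\theta)\|\geq|\xi\cdot c'(\theta)|>|p(\theta)\cdot c'(\theta)|=\|c'(\theta)\|.$$
This proves the claim.

Finally, apply finite representability to the points $\gamma(2\pi j/m)$, $j=1,\dots,m$, with $\varepsilon=m^{-2}$. In the corresponding rescaled copy $(X,d_m)$ of $X$, join consecutive image points by constant speed paths which are shortest up to an error of $m^{-2}$. The resulting closed Lipschitz curves $\gamma_m$ satisfy $\limsup\ell(\gamma_m)\leq2\pi$ and
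$$d_m(\gamma_m(a),\gamma_m(b))\longrightarrow\|\gamma(a)-\gamma(b)\|\geq\|c(a)-c(b)\|$$
uniformly in $a,b\in S^1$. Proposition~\ref{prop:fill} thus applies to $\gamma_m$ with a fixed $M$ and with $\eta\to0$. Together with \eqref{eq:average} it shows that
$$\liminf_{m\to\infty}\Fill(\gamma_m)\geq\frac12\,\ell(\Lambda\circ c)>\pi\geq\limsup_{m\to\infty}\frac{\ell(\gamma_m)^2}{4\pi}.$$
Condition \eqref{eq:E} is invariant under rescaling, so this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
The Holmes--Thompson area is at most the Hausdorff area, so every ${\rm CAT}(0)$ space satisfies \eqref{eq:E} by Theorem~\ref{thm:LW}. Conversely, assume \eqref{eq:E}. By the same theorem it suffices to show that the two areas agree on all Sobolev discs $u$. This holds if $(\apmd u_z)^2$ is almost everywhere a quadratic form.

In case (1), each point $x$ has charts with values in $T_xX$ whose biLipschitz constants are arbitrarily close to $1$. Thus $T_xX$ is finitely representable in $X$, and it is Euclidean by Theorem~\ref{thm:normed}. The metric is therefore Riemannian and the assertion follows. In case (2), Theorem~\ref{thm:normed} shows that $X$ is a Hilbert space.

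In case (3), write $X=X_1\times X_2$. Almost everywhere $(\apmd u_z)^2=s_1^2+s_2^2$, where $s_i$ is the approximate metric derivative of the $i$--th component of $u$. If $s_1$ is degenerate then $s_1^2$ is a quadratic form. Otherwise, by Section~\ref{sec:sobolev}, we may assume that $(\R^2,s_1)$ is finitely representable in $X_1$ with arbitrarily large factors. Every sufficiently short interval maps into the length space $X_2$ with arbitrarily small additive distortion. Hence the $\ell^2$--product $(\R^2,s_1)\times\R$ is finitely representable in $X$, and $s_1$ is Euclidean by Theorem~\ref{thm:normed}. The same argument applies to $s_2$.
\end{proof}

\section{Finsler surfaces}

\subsection{Short curves on spheres}

The curves in Theorem~\ref{thm:sphere} will be closed orbits of a strong magnetic field proportional to the area form.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $\omega$ be the Holmes--Thompson area form and let $H$ be the dual norm on $T^*S^2$. Put $\Sigma=\{H=1\}$ and let $\lambda$ be the Liouville form on $\Sigma$. We also write $\omega$ for its pull-back to $\Sigma$.

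By Moser's theorem there is a Riemannian metric of curvature $1$ with area form $\omega$. Identify its unit cotangent bundle with $\Sigma$ by radial projection and let $\alpha_0$ be its connection form. Then $d\alpha_0=-\omega$, and $\alpha_0$ is Zoll with period $2\pi$ and volume $8\pi^2$. Its Reeb orbits are the counterclockwise fibres.

Consider $\alpha_\varepsilon=\alpha_0+\varepsilon\lambda$ for small $\varepsilon>0$. We work in a finite atlas of charts in which $\omega=dx_1\wedge dx_2$, so that all dual unit balls have area $\pi$. In such a chart
$$\lambda\wedge d\lambda=-(p_1\,dp_2-p_2\,dp_1)\wedge\omega\qquad\text{and}\qquad\alpha_0\wedge d\alpha_0=-\alpha_0\wedge\omega.$$
Integration along the fibres shows that these two forms have the same integral over $\Sigma$. Moreover $\lambda\wedge d\alpha_0=0$, and then $\int\alpha_0\wedge d\lambda=0$ by Stokes' theorem. Thus ${\rm vol}(\alpha_\varepsilon)=8\pi^2(1+\varepsilon^2)$, and Theorem~\ref{thm:BK} provides a closed Reeb orbit of period
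\begin{equation}\label{eq:period}
 T\leq2\pi\sqrt{1+\varepsilon^2}=2\pi+\pi\varepsilon^2-\frac\pi4\varepsilon^4+O(\varepsilon^6).
\end{equation}
As $\varepsilon\to0$ the Reeb fields converge to that of $\alpha_0$. Hence the orbit lies over a single chart and winds exactly once around the fibre.

The orbit is tangent to the kernel of $\varepsilon\,d\lambda-\omega$. After a change of parameter it therefore solves
\begin{equation}\label{eq:magnetic}
 \dot x=\varepsilon H_p,\qquad \dot p=H_p^\perp-\varepsilon H_x.
\end{equation}
The curve $x$ has Finsler speed $\varepsilon$, so its length is $L=\varepsilon t_\varepsilon$, where $t_\varepsilon$ is the period in the new parameter. We claim that
\begin{equation}\label{eq:length}
 L=2\pi\varepsilon+O(\varepsilon^3).
\end{equation}

Write $p=e_\theta/H(x,e_\theta)$ with $e_\theta=(\cos\theta,\sin\theta)$. Since $p\cdot H_p=1$, equation \eqref{eq:magnetic} gives $|p|^2\dot\theta=1-\varepsilon\det(p,H_x)$. Consequently
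$$t_\varepsilon=\int_0^{2\pi}\frac{1+\varepsilon\det(p,H_x)}{H(x,e_\theta)^2}\,d\theta+O(\varepsilon^2).$$
The derivative of $x+\varepsilon p^\perp$ is $-\varepsilon^2H_x^\perp$. If $x_*$ is its initial value and $p_*(\theta)=e_\theta/H(x_*,e_\theta)$, then
\begin{equation}\label{eq:shape}
 x(\theta)=x_*-\varepsilon p_*(\theta)^\perp+O(\varepsilon^2)
\end{equation}
in the $C^1$--norm. We insert this in the integral. The term of order zero is twice the area of the dual unit ball at $x_*$, which is $2\pi$. The terms of order $\varepsilon$ change sign under $\theta\mapsto\theta+\pi$, because $p_*$ is odd while $H$ and $H_x$ are even in $p$. They integrate to zero, and \eqref{eq:length} follows.

By \eqref{eq:shape}, the curve $x$ is simple and runs counterclockwise around a disc of area $A=O(\varepsilon^2)$. The integral of $\alpha_0$ over the orbit is therefore $2\pi-A$, and that of $\lambda$ is $L$. Thus $T=2\pi-A+\varepsilon L$. From \eqref{eq:period} we obtain
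$$A\geq\varepsilon L-\pi\varepsilon^2+\frac\pi4\varepsilon^4-O(\varepsilon^6)=\frac{L^2}{4\pi}-\frac{(L-2\pi\varepsilon)^2}{4\pi}+\frac\pi4\varepsilon^4-O(\varepsilon^6).$$
In view of \eqref{eq:length}, this is the asserted inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CH}]
For $n\geq3$ the manifold is Riemannian and ${\rm CAT}(0)$ by Theorems~\ref{thm:normed} and~\ref{thm:cat}, so the Cartan--Hadamard theorem applies.

In a proper space with a quadratic isoperimetric inequality for Sobolev discs, every closed Lipschitz curve bounds a continuous disc \cite{LW16}. The manifold is thus simply connected, and it remains to exclude $S^2$. A Sobolev disc in $S^2$ bounded by a smooth Jordan curve has area at least that of one of the two complementary domains, because its degrees on these domains differ by one. After rescaling the metric, the curves from Theorem~\ref{thm:sphere} violate \eqref{eq:E}.
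\end{proof}

\subsection{A plane with conjugate points}

We perturb the hyperbolic metric near one geodesic, and only in directions within an angle of order $\delta$ of that geodesic. The Jacobi equation along the geodesic changes by a fixed amount. An isoperimetric curve turns through all directions, so it loses only a fraction $O(\delta)$ of the margin provided by negative curvature.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $\rho(y)=\sqrt{1+y^2}$. The metric $\rho^2dx^2+\rho^{-2}dy^2$ on $\R^2$ is the hyperbolic plane, as the substitution $y=\sinh t$ shows. Fix smooth even functions $\chi$ and $\psi$, supported in $(-1,1)$, with
$$\chi''(0)=-2,\qquad\psi(0)=1,\qquad\int\psi=0.$$
For $|b|\leq1/\rho(y)$ and small $\delta>0$ set
$$P_0(y,b)=\rho\sqrt{1-\rho^2b^2},\qquad P_\delta(y,b)=P_0(y,b)+\delta^4\chi(y/\delta^2)\,\psi(b/\delta).$$
Let $F_\delta$ be the metric whose dual unit ball at $(x,y)$ is
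$$K^\delta_y=\{(a,b):|b|\leq1/\rho(y),\ |a|\leq P_\delta(y,b)\}.$$
Then $F_0$ is the hyperbolic metric. The perturbation changes $\partial_b^2P_0$ by $O(\delta^2)$ and is supported where $|y|\leq\delta^2$ and $|b|\leq\delta$. Hence $F_\delta$ is a complete smooth Finsler metric for small $\delta$, and its biLipschitz constant relative to $F_0$ tends to $1$. Since $\int\psi=0$, we have $|K_y^\delta|=\pi$, so the Holmes--Thompson area is Lebesgue measure.

The length of $\partial_x$ is $m(y)=P_\delta(y,0)$. For small $\delta$ it satisfies
\begin{equation}\label{eq:m}
 m(y)>|y|,\qquad|m'(y)|<1,\qquad m'(0)=0,\qquad m''(0)=-1.
\end{equation}

For $y_*\in\R$ and $0<r<1$ define
$$G_\delta(y_*,r)=\bigl|\{(a,b):(a,b)\in K^\delta_{y_*-ra}\}\bigr|.$$
We claim that, if $\delta$ is small enough, then
\begin{equation}\label{eq:G}
 G_\delta(y_*,r)\geq\pi\qquad\text{for all $y_*$ and $r$.}
\end{equation}

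We first compute $G_0$. With $\rho=\rho(y_*-ra)$ and $z=(y_*+i)/r$ we can write
$$\rho^2=r^2|a-z|^2\qquad\text{and}\qquad\rho^2-a^2=(1-r^2)(a-a_1)(a_2-a)$$
for real numbers $a_1<a_2$. Evaluating the second polynomial identity at $a=z$ gives $(z-a_1)(z-a_2)=z^2/(1-r^2)$. Recall the elementary formula
$$\int_{a_1}^{a_2}\frac{\sqrt{(a-a_1)(a_2-a)}}{a-z}\,da=\pi\Bigl(\sqrt{(z-a_1)(z-a_2)}-z+\frac{a_1+a_2}2\Bigr),$$
in which the root on the right has positive imaginary part. Taking imaginary parts, we obtain
\begin{equation}\label{eq:G0}
 G_0(y_*,r)=\int_{a_1}^{a_2}\frac{2\sqrt{\rho^2-a^2}}{\rho^2}\,da=2\pi\,\frac{1-\sqrt{1-r^2}}{r^2}\geq\pi+\frac\pi4r^2.
\end{equation}

We compare $G_\delta$ with $G_0$ by slicing at fixed $b$. The slices differ only if $|b|\leq\delta$, and only at points $a$ with $|y_*-ra|\leq\delta^2$. Choose a smooth function $\kappa$ with $|\kappa|\leq1/5$ and $|\kappa'|\leq1$ which equals $y$ for $|y|\leq1/10$ and is locally constant for large $|y|$. The difference of the lengths of the slices does not change if we replace $P_0$ and $P_\delta$ by
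$$\tilde P_0(y,b)=P_0(\kappa(y),b)\qquad\text{and}\qquad\tilde P_\delta(y,b)=\tilde P_0(y,b)+\delta^4\chi(y/\delta^2)\psi(b/\delta).$$

Let $\tilde P$ be either of these functions. It is positive, $|\partial_y\tilde P|\leq1/2$, and $\tilde P$ and $\partial_y^2\tilde P$ are bounded independently of $\delta$. For $|r|\leq1$ the equation $a=\tilde P(y_*-ra,b)$ thus has a unique solution $a(r)$, and implicit differentiation bounds $a''(r)$ independently of $y_*$, $b$ and $\delta$. The slice $\{a:|a|\leq\tilde P(y_*-ra,b)\}$ is the interval $[-a(-r),a(r)]$, whose length is $2\tilde P(y_*,b)+O(r^2)$. Therefore
$$G_\delta-G_0=\int_{-\delta}^{\delta}\Bigl(2\delta^4\chi(y_*/\delta^2)\psi(b/\delta)+O(r^2)\Bigr)\,db=O(\delta r^2),$$
uniformly in $y_*$ and $r$. Together with \eqref{eq:G0} this proves \eqref{eq:G}. We now fix such a $\delta$.

Let $\gamma$ be a counterclockwise simple closed polygon enclosing the area $A$, and let $y_0<y_1$ be the extreme values of $y$ on $\gamma$. Put
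$$r=\frac{y_1-y_0}{m(y_0)+m(y_1)},\qquad y_*=y_0+r\,m(y_0),\qquad \bar a(y)=\frac{y_*-y}{r}.$$
By \eqref{eq:m} we have $r<1$, and $|\bar a(y)|\leq m(y)$ holds exactly for $y\in[y_0,y_1]$. For such $y$ let $h(y)\geq0$ be the largest number with $(\bar a(y),\pm h(y))\in K_y^\delta$. The forms $\bar a\,dx\pm h\,dy$ have dual norm at most one. We integrate the first over the arc of $\gamma$ from a lowest to a highest point, and the second over the remaining arc. Green's formula and \eqref{eq:G} give
$$\ell(\gamma)\geq\int_\gamma \bar a\,dx+2\int_{y_0}^{y_1}h\,dy=\frac Ar+r\,G_\delta(y_*,r)\geq\frac Ar+\pi r\geq\sqrt{4\pi A}.$$

Thus simple closed polygons satisfy \eqref{eq:E}. A closed polygon in general position splits at its self-intersections into simple ones. The filling area is subadditive under such splittings, so these polygons satisfy \eqref{eq:E} as well. Finally, a closed Lipschitz curve is a uniform limit of polygons in general position whose lengths converge to its length. The areas of the linear homotopies to these polygons tend to zero by \eqref{eq:box}. This proves \eqref{eq:E} for $F_\delta$.

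It remains to examine the geodesics. The reflection $y\mapsto-y$ is an isometry, so the $x$--axis is a geodesic. By \eqref{eq:m} and the symmetries of $K^\delta_y$, the graph of $\varepsilon w$ over $[0,R]$, where $w$ is smooth and $w(0)=w(R)=0$, has length
$$m(0)R+\frac{\varepsilon^2}{2}\int_0^R\bigl(k\,(w')^2-w^2\bigr)\,dx+o(\varepsilon^2)$$
with a constant $k>0$. For large $R$ and $w=\sin(\pi x/R)$ the integral is negative. Hence the axis contains conjugate points, and a shortest path $\sigma$ from $(0,0)$ to $(R,0)$ leaves the axis. Its mirror image $\bar\sigma$ is a second shortest path.

Since the metric is smooth, each proper initial part of $\sigma$ or of $\bar\sigma$ is the only shortest path between its endpoints. A continuous choice of shortest paths would therefore have to select both $\sigma$ and $\bar\sigma$ for the pair $(0,0)$, $(R,0)$. So no such choice exists.
\end{proof}

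\end{document}
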